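\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{result}[theorem]{Result}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\g}{\overline{\gamma}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mmse}{\operatorname{mmse}}

\title{Nonlinear Filtering with Intermittent Observations: Weak Convergence and the Critical Arrival Probability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The paper determines how many observations the optimal filter of a nonlinear system can afford to lose. We consider a smooth observable system on a compact set, with Gaussian noise of size $\sigma$ and i.i.d.\ packet arrivals of probability $\g$. For every $\g>0$, the steady state posterior becomes Gaussian as $\sigma\to0$. Its rescaled covariance converges weakly to the stationary law of a Random Riccati Equation (RRE) driven by the linearized dynamics. The mean-squared error is $O(\sigma^2)$, uniformly in time and in the initial state, if and only if this RRE is uniformly bounded in mean. For a diffeomorphism without eigenvalue cycles and a generic scalar sensor, this holds exactly when $\g>1-e^{-2\chi}$, where $\chi$ is the largest Lyapunov exponent over all invariant measures. Below this value we find the exact power of $\sigma$ in the error. In steady state the threshold is instead $1-e^{-\Lambda(2)}$, where $\Lambda$ is the moment Lyapunov exponent. We prove this for the mean of the limiting law on any attractor, and for the mean-squared error itself when the map is volume-preserving or expanding. For an explicit circle map the two thresholds are $15/16$ and $4/5$, while its Lyapunov exponent would suggest $0.71$.
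\end{abstract}

\section{Introduction}

\subsection{Background and Motivation}

The Riccati equation gives the error covariance of the Kalman filter. Through linearization, it is also the usual tool for predicting the accuracy of nonlinear filters. When observations cross a lossy network, the equation becomes random. Sinopoli et al.~\cite{Sinopoli} showed that, for a linear plant, its mean is bounded only above a critical arrival probability. Kar, Sinopoli and Moura~\cite{KSM} showed that its law converges at every positive arrival probability; see Bougerol~\cite{Bougerol} for general stationary coefficients. Mo and Sinopoli~\cite{MoSinopoli} computed the critical probability for non-degenerate systems, and Park and Sahai~\cite{ParkSahai} computed it in general. It equals $1-|\lambda_{\max}|^{-2}$ unless there is an eigenvalue cycle, that is, distinct eigenvalues whose ratio is a root of unity. Marelli et al.~\cite{Marelli} treat more general random measurements.

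Much less is known for nonlinear plants. Kluge, Reif and Brokate~\cite{Kluge} and Li and Xia~\cite{LiXia} give sufficient conditions for local stability of the extended and unscented Kalman filters. Diwadkar and Vaidya~\cite{DV} give a necessary condition for observers of a fixed form, in terms of the positive Lyapunov exponents. To our knowledge, no exact threshold has been established for the optimal filter of a general nonlinear plant. There are three obstacles. A burst of losses carries the error out of the region where linearization is valid. The irregularly spaced samples that do arrive need not determine the state. Finally, several different growth rates could play the role of $|\lambda_{\max}|$.

In this work, we extend both the weak convergence theorem and the critical value to nonlinear systems with small noise. We show that the RRE is the exact small-noise limit of the optimal filter at every $\g>0$. For every observable system, its boundedness in mean is necessary and sufficient for the error to stay at the noise level. A single global moving-horizon scheme achieves this order in the whole stability region. We then compute the critical probability. Generically, one scalar sensor tolerates as many losses as a sensor that reports the entire state. The reason is that, by Szemer\'edi's theorem, any arrival pattern of positive density contains a long arithmetic progression, and on a progression Takens' embedding theorem applies to a power of the map.

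Several ingredients come from earlier work. Without losses, small-noise accuracy and Gaussian approximation of filters are studied in~\cite{Picard,SAS,Paulin}. Our moving-horizon cost is of the type used in~\cite{Alessandri}. Criteria based on the subspace missed by an arrival pattern appear, for linear systems, in~\cite{ParkSahai,Marelli}. Part i) of Theorem~\ref{th:weak} is a version of the results of~\cite{Bougerol,KSM}, which we reprove because we need uniformity over orbits. Szemer\'edi-type arguments are familiar from the study of return sets in arithmetic dynamics~\cite{BGT}. Moment Lyapunov exponents are classical in the theory of intermittency~\cite{Fujisaka}, and worst-case exponents govern observation under bit-rate constraints~\cite{MP}.

Subsection~\ref{sec:notation} fixes notation. Section~\ref{sec:problem} formulates the problem and Section~\ref{sec:main} states the results. Section~\ref{sec:rre} studies the RRE along an orbit, and Section~\ref{sec:filter} compares it with the nonlinear filter. The theorems are proved in Section~\ref{sec:proofs}. Section~\ref{sec:examples} gives examples and Section~\ref{sec:conclusion} concludes.

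\subsection{Notation and Preliminaries}
\label{sec:notation}

The ambient space is $\mathbb{R}^N$ or the torus $\mathbb{T}^N=\mathbb{R}^N/\mathbb{Z}^N$, with Euclidean distance $d$. On the torus, $x-x'$ denotes a shortest representative, Gaussian laws are projected from $\mathbb{R}^N$, and $m$ is Lebesgue measure. Throughout, $\X$ is a compact set equal to the closure of its interior; $\X=\mathbb{T}^N$ is allowed. We write $\|\cdot\|$ for the operator norm, $\preceq$ for the semidefinite order, and $\Rightarrow$ for weak convergence. Constants $c$ may depend on the system, on $\g$, and on parameters already fixed. They never depend on $\sigma$, on time, or on the initial state.

\textbf{Delay embeddings.} We use the following form of Takens' theorem.

\begin{result}[\cite{Takens,SYC,Stark}]
\label{res:takens}
Let $F$ be a $C^2$ diffeomorphism from a neighborhood of $\X$ onto its image, with $F(\X)\subset\operatorname{int}\X$. Suppose that $F$ has finitely many periodic points of period $k\le2N+1$, and that $DF^k$ has distinct eigenvalues at each of them. Then, for an open and dense set of scalar $C^2$ functions $h$, the map $x\mapsto(h(x),h(Fx),\dots,h(F^{2N}x))$ is injective on $\X$ and has injective derivative there.
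\end{result}

\textbf{Arithmetic progressions.}

\begin{result}[\cite{Szemeredi}]
\label{res:sz}
Given $K$ and $\varepsilon>0$, for all large $n$, every subset of $\{0,\dots,n-1\}$ with more than $\varepsilon n$ elements contains an arithmetic progression of $K$ terms.
\end{result}

\textbf{Gaussian laws.} By Anderson's inequality~\cite{Anderson}, if $Z$ is a centered Gaussian vector and $L>0$, then $\E\min(|Z-a|^2,L)$ is minimized at $a=0$.

\section{Problem Formulation}
\label{sec:problem}

\subsection{System Model}

Let $f$ and $h$ be $C^2$ near $\X$, with $f(\X)\subset\operatorname{int}\X$ and $h$ valued in $\mathbb{R}^M$. For $0<\sigma\le1$, consider
\begin{equation}
\label{eq:model}
x_{t+1}=\Pi\big(f(x_t)+\sigma w_t\big),\qquad y_t=h(x_t)+\sigma v_t .
\end{equation}
The noises are i.i.d.\ centered Gaussian with positive definite covariances $Q$ and $R$. The map $\Pi$ is a Borel nearest-point map onto $\X$; it acts only when $\sigma|w_t|$ exceeds a fixed margin. The arrival indicators $\gamma_t$ are i.i.d.\ Bernoulli with mean $\g>0$, and we put $q=1-\g$. The initial state, the noises and the arrivals are independent. As in~\cite{Sinopoli,KSM}, the state $x_t$ is predicted from the observations $(\gamma_s,\gamma_sy_s)$, $s<t$.

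For a finite set $I$ of non-negative integers, called a pattern, put $H_I(x)=(h(f^kx))_{k\in I}$ and $y_I=(y_k)_{k\in I}$. Since $d(x_{t+1},f(x_t))\le2\sigma|w_t|$ and $f,h$ are Lipschitz on $\X$, we have
\begin{equation}
\label{eq:drift}
d(x_k,f^kx_0)+|y_I-H_I(x_0)|\le c_n\sigma\omega,\qquad \omega=\sum_{j<n}\big(|w_j|+|v_j|\big),
\end{equation}
for all $k\le n$ and $I\subset[0,n)$.

\begin{definition}[Observability]
A pattern $I$ is \emph{reconstructing} if, for $k=\max I$ and some $c$,
\begin{equation}
\label{eq:recon}
d(f^kx,f^kx')\le c\,|H_I(x)-H_I(x')|,\qquad x,x'\in\X .
\end{equation}
The system is \emph{observable} if $\{0,\dots,K-1\}$ is reconstructing for some $K$. It is \emph{acyclic} if, for some $K$, the pattern $\{0,\ell,\dots,(K-1)\ell\}$ is reconstructing for every $\ell\ge1$. The constant in \eqref{eq:recon} may depend on $\ell$.
\end{definition}

Inequality \eqref{eq:recon} persists, with another constant, for each larger $k$. Supersets and forward translates of reconstructing patterns are reconstructing. Differentiating \eqref{eq:recon} gives
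\begin{equation}
\label{eq:reconlin}
|Df^k(x)\zeta|\le c\,|DH_I(x)\zeta|,\qquad x\in\X,\ \zeta\in\mathbb{R}^N .
\end{equation}
The next proposition, proved in the Appendix, shows that acyclicity is the typical case.

\begin{proposition}
\label{prop:generic}
Let $f$ be a diffeomorphism onto its image with finitely many periodic points of each period. Suppose that it has no eigenvalue cycles: at a point of period $k$, the eigenvalues of $Df^k$ are distinct and no ratio of two of them is a root of unity. Then the system is acyclic for a residual set of scalar sensors $h$.
\end{proposition}

Given $x\in\X$, put $A_t=Df(f^tx)$ and $C_t=Dh(f^tx)$. The \emph{RRE along the orbit of $x$} is
\begin{equation}
\label{eq:rre}
P_{t+1}=A_tP_tA_t^T+Q-G_tC_tP_tA_t^T,\qquad G_t=\gamma_tA_tP_tC_t^T(C_tP_tC_t^T+R)^{-1}.
\end{equation}
Denote its solution by $P_t(x;P_0)$, and put $P_t(x)=P_t(x;0)$. It is the prediction error covariance, given the arrivals, of the linear system
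\begin{equation}
\label{eq:lin}
z_{t+1}=A_tz_t+w_t,\qquad r_t=C_tz_t+v_t .
\end{equation}

\subsection{Stability notions and growth rates}

Let $\mmse^\sigma_t(x)$ be the infimum of $\E\,d(x_t,\widehat x_t)^2$ over all predictors, when $x_0=x$ is known. Put
\[
\mathcal{E}(\sigma)=\sup_{x\in\X}\ \sup_{t\ge0}\ \mmse_t^\sigma(x).
\]

\begin{definition}[Boundedness in mean]
The optimal filter is \emph{bounded in mean} (b.i.m.) if $\mathcal{E}(\sigma)=O(\sigma^2)$ as $\sigma\to0$.
\end{definition}

For a linear plant the error is exactly $\sigma^2\E\tr P_t$, so this is the notion of~\cite{Sinopoli,KSM}.

The chain \eqref{eq:model} satisfies Doeblin's condition, so it has a unique stationary law $\pi_\sigma$. By \emph{steady state} we mean its two-sided stationary version. Let $\mathcal{E}_\infty(\sigma)$ be the least mean-squared error in predicting $x_0$ from all earlier observations in steady state. Every weak limit $\mu$ of $\pi_\sigma$ as $\sigma\to0$ is $f$-invariant.

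Let $I_n=\{k<n:\gamma_k=1\}$. The subspace $U_n(x)=\ker DH_{I_n}(x)$ consists of the perturbations that the received samples miss; it is $\mathbb{R}^N$ if $I_n$ is empty. For $p>0$ define
\[
a_{n,p}(x)=\E\big\|Df^n(x)|_{U_n(x)}\big\|^p,\qquad \overline a_{n,p}=\sup_{x\in\X}a_{n,p}(x),
\]
and
\[
\chi=\inf_{n\ge1}\frac1n\log\sup_{x\in\X}\|Df^n(x)\|,\qquad
\Lambda_\mu(p)=\limsup_{n\to\infty}\frac1n\log\int\|Df^n\|^p\,d\mu .
\]
By subadditivity, the infimum defining $\chi$ is a limit. It equals the supremum of the top Lyapunov exponents of the invariant measures~\cite{Schreiber}.

\section{Main Results: Limiting Distribution and Critical Probability}
\label{sec:main}

The first result identifies the small-noise limit of the optimal filter.

\begin{theorem}
\label{th:weak}
Assume: the system is observable; $\g>0$; $\sigma\to0$ along a sequence with $\pi_\sigma\Rightarrow\mu$. Then:
\begin{itemize}
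\item[i)] If $x\sim\mu$ is independent of the arrivals, $P_t(x;P_0)$ converges weakly, as $t\to\infty$, to a law $\nu$ that does not depend on $P_0$.
\item[ii)] In steady state, there are functions $\widehat x^\sigma,\widehat P^\sigma$ of the past observations $\mathcal{Y}$ such that $\widehat P^\sigma\Rightarrow\nu$ and
\[
\E\big\|\operatorname{Law}(x_0\mid\mathcal{Y})-\mathcal{N}(\widehat x^\sigma,\sigma^2\widehat P^\sigma)\big\|_{TV}\to0 .
\]
\item[iii)] We have $\liminf\sigma^{-2}\mathcal{E}_\infty(\sigma)\ge\int\tr P\,\nu(dP)$. If some steady state predictor has $\E\,d(x_0,\widetilde x)^p=O(\sigma^p)$ for some $p>2$, then
\begin{equation}
\label{eq:exact}
\sigma^{-2}\mathcal{E}_\infty(\sigma)\to\int\tr P\,\nu(dP)<\infty .
\end{equation}
\end{itemize}
\end{theorem}

Thus the error is of order $\sigma$ in probability, however small $\g$ is. The second result decides when it is of order $\sigma$ in mean square. It needs no genericity.

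\begin{theorem}
\label{th:criterion}
Assume: the system is observable; $\g>0$. The following are equivalent:
\begin{itemize}
\item[i)] The optimal filter is b.i.m.
\item[ii)] $\sup_{x,t}\E\tr P_t(x)<\infty$.
\item[iii)] $\overline a_{n,2}<1$ for some $n$.
\end{itemize}
In this case \eqref{eq:exact} holds. Moreover, one moving-horizon estimator, independent of $\sigma$, satisfies
\[
\E\,d(x_t,\widehat x_t)^2\le c\sigma^2+c\theta^t\,d(x_0,\widehat x_0)^2,\qquad\theta<1,
\]
for all initial states $x_0\in\X$ and all initial guesses $\widehat x_0\in\X$.
\end{theorem}

The third result computes the critical probability and the error below it.

\begin{theorem}
\label{th:critical}
Assume: the system is acyclic; $\g>0$. The optimal filter is b.i.m.\ if and only if
\[
\g>1-e^{-2\chi}.
\]
Otherwise, $\mathcal{E}(\sigma)=\sigma^{\kappa+o(1)}$, where $\kappa=-\log(1-\g)/\chi\le2$.
\end{theorem}

Neither the number of unstable directions nor the number of sensor outputs enters this formula. The supremum over initial states selects the most unstable orbits. In steady state those orbits are rare, and the threshold can be lower.

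\begin{theorem}
\label{th:steady}
Assume: the system is acyclic; $\g>0$; $\mu$ and $\nu$ are as in Theorem~\ref{th:weak}. Then:
\begin{itemize}
\item[i)] For $p>0$, the moment $\int\|P\|^{p/2}\nu(dP)$ is finite if $qe^{\Lambda_\mu(p)}<1$ and infinite if $qe^{\Lambda_\mu(p)}>1$. In particular, $\sigma^{-2}\mathcal{E}_\infty(\sigma)\to\infty$ if $\g<1-e^{-\Lambda_\mu(2)}$.
\item[ii)] Suppose that $\X=\mathbb{T}^N$ and that $f$ either preserves $m$ or is expanding, meaning $\sup_x\|Df(x)^{-1}\|<1$. Then $\Lambda_\mu=\Lambda_m$, and \eqref{eq:exact} holds whenever $\g>1-e^{-\Lambda_m(2)}$.
\end{itemize}
\end{theorem}

No hyperbolicity or ergodicity is required in the volume-preserving case. By Jensen's inequality, $\Lambda_\mu(2)/2$ lies between the top Lyapunov exponent of $\mu$ and $\chi$. Subsection~\ref{sec:scalar} shows that all three can differ.

\section{Properties of the RRE along an Orbit}
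\label{sec:rre}

Let $\lambda_Q>0$ be the smallest eigenvalue of $Q$.

\begin{lemma}
\label{lem:invisible}
For all $x\in\X$ and $p>0$,
\begin{gather}
a_{n+k,p}(x)\le a_{n,p}(x)\,a_{k,p}(f^nx),\qquad a_{n,p}(x)\ge q^n\|Df^n(x)\|^p,\label{eq:sub}\\
\E\tr P_t(x)\ge\lambda_Q\sum_{s=1}^ta_{t-s,2}(f^sx),\qquad
\E\|P_{n+1}(x)\|^{p/2}\ge\lambda_Q^{p/2}a_{n,p}(fx).\label{eq:lower}
\end{gather}
\end{lemma}

\begin{proof}
We have $U_{n+k}(x)\subset U_n(x)$, and $Df^n(x)$ maps $U_{n+k}(x)$ into the subspace $U_k(f^nx)$ formed from $\gamma_n,\dots,\gamma_{n+k-1}$. Independence gives the first inequality in \eqref{eq:sub}. The second follows by considering the event that all $n$ packets are lost.

Next, condition on the arrivals in \eqref{eq:lin}. Write $w_{s-1}$ as the sum of $w'_{s-1}\sim\mathcal{N}(0,\lambda_QI)$ and an independent Gaussian vector. Let $J_s$ be the orthogonal projector onto the subspace $U_{t-s}(f^sx)$ formed from $\gamma_s,\dots,\gamma_{t-1}$. The vectors $J_sw'_{s-1}$ are independent of one another and of the remaining noise, and they affect no sample received before time $t$. Hence
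\[
P_t(x)\succeq\lambda_Q\sum_{s=1}^tDf^{t-s}(f^sx)\,J_s\,Df^{t-s}(f^sx)^T,
\]
which gives \eqref{eq:lower}.
\end{proof}

For the RRE started at $P_0=0$, put $F_t=A_t-G_tC_t$ and $\Phi_t(x)=F_{t-1}\cdots F_0$.

\begin{lemma}
\label{lem:forget}
Assume the system is observable. Then:
\begin{itemize}
\item[a)] If the arrivals in $[s,s+n)$, shifted by $s$, form a reconstructing pattern, then $\|P_{s+n}(x;P_0)\|\le c_n$ for all $x$ and $P_0$.
\item[b)] The variables $\sup_x\|P_t(x)\|$, $t\ge0$, are tight, and $\sup_x\|\Phi_t(x)\|\to0$ in probability.
\item[c)] $0\preceq P_t(x;P_0)-P_t(x)\preceq\Phi_tP_0\Phi_t^T$.
\end{itemize}
\end{lemma}

\begin{proof}
a) Let $I$ be the pattern. By \eqref{eq:reconlin}, $Df^n=\Theta\,DH_I$ at $f^sx$, with $\|\Theta\|\le c_n$. Apply $\Theta$ to the received samples of \eqref{eq:lin}. This predicts $z_{s+n}$ with an error that involves only the noise in the window, with bounded coefficients. The Kalman predictor does at least as well.

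b) Let $T_t$ be the time elapsed since a run of $K$ consecutive arrivals last ended, with $T_t=t$ if there was none. These variables are tight. Since $\|P_{k+1}\|\le c(1+\|P_k\|)$, part a) gives $\|P_t(x)\|\le c^{T_t+1}$.

The identity $P_{k+1}=F_kP_kF_k^T+Q+G_kRG_k^T$ implies
\[
F_kP_kF_k^T\preceq\big(1-\lambda_Q/\|P_{k+1}\|\big)P_{k+1}.
\]
By a), the factor is at most some $\theta<1$ whenever a run ends at time $k$. Let $R_t$ count such times $k\in[1,t)$. Since $P_1=Q$ and $F_0=A_0$, we get $\|\Phi_t(x)\|^2\le c\,\theta^{R_t}\|P_t(x)\|$. Finally, $R_t\to\infty$ almost surely.

c) The first inequality is the monotonicity of the Riccati map. For the second, use the gains of the filter started at $0$ when the initial covariance is $P_0$. This suboptimal filter has covariance $P_t(x)+\Phi_tP_0\Phi_t^T$.
\end{proof}

The next lemma says that, on the exponential scale, an uninformative window is no more likely than a window in which every packet is lost.

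\begin{lemma}
\label{lem:patterns}
Assume the system is acyclic, and let $\beta_n$ be the probability that $I_n$ is not reconstructing. Then $\limsup_n\beta_n^{1/n}\le q$.
\end{lemma}

\begin{proof}
A pattern that contains an arithmetic progression of $K$ terms is reconstructing. Fix $\varepsilon\in(0,1/2)$. By Result~\ref{res:sz}, for large $n$,
\[
\beta_n\le\mathbb{P}(|I_n|\le\varepsilon n)\le q^{(1-\varepsilon)n}\sum_{k\le\varepsilon n}\binom nk\le\Big(q^{1-\varepsilon}\varepsilon^{-\varepsilon}(1-\varepsilon)^{-(1-\varepsilon)}\Big)^n .
\]
Let $\varepsilon\to0$.
\end{proof}

\section{Properties of the Nonlinear Filter}
\label{sec:filter}

\subsection{The filter on a fixed window}

For $z\in\X$, take the gains along the orbit of $z$ and define
\[
u_0=0,\qquad u_{k+1}=F_ku_k+G_k\big(y_k-h(f^kz)\big),\qquad \widehat x_k(z)=f^kz+u_k .
\]
Put $\Gamma_n(z)=\mathcal{N}(\widehat x_n(z),\sigma^2P_n(z))$.

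\begin{lemma}
\label{lem:local}
Fix $n\ge1$ and let $x_0=x$. As $\sigma\to0$, uniformly in $x\in\X$, the expected total variation distance between $\Gamma_n(x)$ and the posterior of $x_n$ tends to $0$, and
\begin{equation}
\label{eq:mmselower}
\sigma^{-2}\mmse_n^\sigma(x)\ge\E\tr P_n(x)-o(1).
\end{equation}
\end{lemma}

\begin{proof}
Put $z_k=(x_k-f^kx)/\sigma$ and $r_k=(y_k-h(f^kx))/\sigma$. On a bounded set of values and for small $\sigma$, the map $\Pi$ plays no role. There, the joint density of $(z_{k+1},r_k)_{k<n}$ is the product of the noise densities evaluated at
\[
z_{k+1}-\frac{f(f^kx+\sigma z_k)-f(f^kx)}{\sigma},\qquad r_k-\frac{h(f^kx+\sigma z_k)-h(f^kx)}{\sigma},
\]
up to exponentially small terms on the torus. It converges to the density of \eqref{eq:lin} with $z_0=0$, uniformly on bounded sets and in $x$. The limit laws form a tight family, so the convergence holds in total variation, uniformly in $x$.

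If two joint laws are at distance $\varepsilon$, their conditional laws given the observed coordinates are at expected distance at most $2\varepsilon$. Applying this to each of the $2^n$ patterns proves the first claim.

Now use the bounded loss $\min(\sigma^{-2}d^2,L)$. By the first claim and Anderson's inequality, every predictor has risk at least $\E\min(|P_n(x)^{1/2}Z|^2,L)-o(1)$, where $Z$ is standard Gaussian. Since $P_n(x)$ is bounded for fixed $n$, letting $L\to\infty$ gives \eqref{eq:mmselower}.
\end{proof}

\subsection{A global moving-horizon estimator}

Divide time into blocks of length $n$, and fix a weight $L$. We describe the first block; the others are shifts of it. Given $\widehat x_0\in\X$, choose, in a Borel way,
\begin{equation}
\label{eq:mhe}
\xi\in\operatorname*{arg\,min}_{z\in\X}\ \Big\{d(z,\widehat x_0)+L\,|y_{I_n}-H_{I_n}(z)|\Big\},
\end{equation}
and set $\widehat x_n=f^n\xi$. For $0<k<n$, set $\widehat x_k=f^k\widehat x_0$.

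\begin{lemma}
\label{lem:mhe}
Assume the system is observable, $p>0$, and $\overline a_{k,p}<1$ for some $k$. There are $n$, $L$ and $\theta<1$, independent of $\sigma$, such that
\[
\E\,d(x_t,\widehat x_t)^p\le c\sigma^p+c\theta^t\,\E\,d(x_0,\widehat x_0)^p,\qquad t\ge0 .
\]
\end{lemma}

\begin{proof}
We first choose the parameters, in the order $n,\varepsilon,\delta,L$. By \eqref{eq:sub}, there is $n\ge K$ with $\overline a_{n,p}<4^{-p}/2$. For $\varepsilon>0$ put
\[
b_\varepsilon(x)=\varepsilon+\max\big\{|Df^n(x)\zeta|:\ |\zeta|\le1,\ |DH_{I_n}(x)\zeta|\le\varepsilon\big\}.
\]
For each pattern, $b_\varepsilon$ is upper semicontinuous in $x$ and decreases to $\|Df^n(x)|_{U_n(x)}\|$ as $\varepsilon\downarrow0$. The compact sets $\{x:\E\,b_\varepsilon(x)^p\ge4^{-p}/2\}$ are therefore nested and have empty intersection. Fix $\varepsilon$ for which the set is empty.

Choose $\delta>0$ so that, whenever $d(x,x')\le4\delta$, the first-order Taylor remainders of $f^n$ and of every $H_I$, $I\subset[0,n)$, are at most $\frac\varepsilon2d(x,x')$. Let $c_1$ be the constant in \eqref{eq:recon} for the full pattern $[0,n)$ and $k=n$. Take
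\[
L\ge\max\{2/\varepsilon,\ 8c_1\operatorname{diam}(\X)/\delta\}.
\]

Consider one block. Write $x=x_0$, $e=d(x_0,\widehat x_0)$ and $e^+=d(x_n,\widehat x_n)$. Put $\eta=c_n\sigma\omega$, as in \eqref{eq:drift}, and $s=2(e+L\eta)$. The point $z=x$ has cost at most $e+L\eta$ in \eqref{eq:mhe}. Hence
\begin{equation}
\label{eq:mhebasic}
d(\xi,x)\le s,\qquad |H_{I_n}(\xi)-H_{I_n}(x)|\le s/L,\qquad e^+\le d(f^n\xi,f^nx)+\eta .
\end{equation}
We use the Lyapunov function $V(e)=\min(e,\delta)^p$. The pattern $I_n$ and $\eta$ are independent of $(x_0,\widehat x_0)$, on which we condition.

\emph{Case $e\le\delta$.} If $L\eta\le\delta$, then $s\le4\delta$. The vector $\zeta=(\xi-x)/s$ then satisfies $|\zeta|\le1$ and $|DH_{I_n}(x)\zeta|\le1/L+\varepsilon/2\le\varepsilon$. Thus $d(f^n\xi,f^nx)\le b_\varepsilon(x)s$, and $e^+\le2b_\varepsilon(x)e+c\eta$. If instead $L\eta>\delta$, then $V(e^+)\le(L\eta)^p$. In both situations,
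\[
V(e^+)\le4^pb_\varepsilon(x)^pe^p+c\eta^p,\qquad\text{so}\qquad \E V(e^+)\le\tfrac12V(e)+c\sigma^p .
\]

\emph{Case $e>\delta$.} Here $V(e^+)\le\delta^p=V(e)$ always. With probability $\g^{\,n}$ the pattern is full. Then \eqref{eq:recon} and \eqref{eq:mhebasic} give $e^+\le\delta/4+(2c_1+1)\eta$, so that $V(e^+)\le(\delta/2)^p+c\eta^p$. Therefore
\[
\E V(e^+)\le\big(1-\g^{\,n}(1-2^{-p})\big)V(e)+c\sigma^p .
\]

In both cases $\E V$ contracts by a fixed factor, up to $c\sigma^p$. Iterate over blocks, and use $V(e)\le e^p\le cV(e)$, which holds because $\X$ is bounded. Times inside a block are covered by \eqref{eq:drift} and the Lipschitz continuity of $f$.
\end{proof}

\section{Proofs of the Theorems}
\label{sec:proofs}

\subsection{Proof of Theorem~\ref{th:weak}}

i) With the arrivals shifted by $k$, we have $P_{t+k}(x)=P_t(f^kx;P_k(x))$. By Lemma~\ref{lem:forget} b) and c), this differs from $P_t(f^kx)$ by a positive semidefinite matrix that tends to $0$ in probability as $t\to\infty$, uniformly in $k$. Since $f^kx\sim\mu$, the laws of $P_t(x)$ are stochastically increasing and Cauchy in the Prohorov metric. They converge to a law $\nu$. Lemma~\ref{lem:forget} c) gives the same limit from any $P_0$.

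ii) By stationarity, we may predict $x_n$ from the observations $\mathcal{Y}$ before time $n$. We first form a rough estimate $\xi\in\X$ of $x_0$. Take the last run of $K$ arrivals before time $0$, fit the state at its start by least squares, and apply $f$ up to time $0$. The position of the run has a law that does not depend on $\sigma$. By \eqref{eq:drift} and \eqref{eq:recon}, the variables $\Delta/\sigma$ are tight, where $\Delta=\xi-x_0$.

Fix $n$ and let $\sigma\to0$. The gains and covariances along the orbits of $\xi$ and $x_0$ differ by $o_P(1)$. The residuals $y_k-h(f^kx_0)$ are $O_P(\sigma)$. Moreover,
\[
f^k\xi-f^kx_0=Df^k(x_0)\Delta+o_P(\sigma),\qquad h(f^k\xi)-h(f^kx_0)=C_kDf^k(x_0)\Delta+o_P(\sigma).
\]
Substituting in the definition of $\widehat x_k$, we find that $\Delta_k=\widehat x_k(\xi)-\widehat x_k(x_0)$ obeys $\Delta_{k+1}=F_k\Delta_k+o_P(\sigma)$. Hence $\Delta_n=\Phi_n(x_0)\Delta+o_P(\sigma)$. Since $P_n\succeq Q$,
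\[
\|\Gamma_n(\xi)-\Gamma_n(x_0)\|_{TV}\le\min\Big\{1,\ c\sup_x\|\Phi_n(x)\|\,\frac{|\Delta|}{\sigma}\Big\}+o_P(1).
\]
Given $x_0$, the observations before time $0$ carry no information about $x_n$. So Lemmas~\ref{lem:local} and~\ref{lem:forget} b) yield
\[
\lim_{n\to\infty}\limsup_{\sigma\to0}\E\big\|\operatorname{Law}(x_n\mid\mathcal{Y},x_0)-\Gamma_n(\xi)\big\|_{TV}=0 .
\]
The law $\Gamma_n(\xi)$ is a function of $\mathcal{Y}$. By convexity of the norm, the same limit holds with $\operatorname{Law}(x_n\mid\mathcal{Y})$ in place of $\operatorname{Law}(x_n\mid\mathcal{Y},x_0)$.

For fixed $n$, continuity gives $P_n(\xi)\Rightarrow P_n(x)$ with $x\sim\mu$. Now let $n=n(\sigma)\to\infty$ slowly enough, and take $\widehat x^\sigma=\widehat x_n(\xi)$ and $\widehat P^\sigma=P_n(\xi)$.

iii) Revealing the state $n$ steps earlier can only reduce the error. By \eqref{eq:mmselower},
\[
\liminf\sigma^{-2}\mathcal{E}_\infty(\sigma)\ge\int\E\tr P_n(x)\,\mu(dx).
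\]
Letting $n\to\infty$, Fatou's lemma gives the lower bound.

For the upper bound, put $D=d(x_0,\widetilde x)/\sigma$ and $\widehat D=d(x_0,\widehat x^\sigma)/\sigma$. By ii), $\widehat D\Rightarrow|P^{1/2}Z|$, with $P\sim\nu$ and $Z$ an independent standard Gaussian vector. Use the predictor $\widehat x^\sigma$ if $d(\widehat x^\sigma,\widetilde x)\le L\sigma$, and $\widetilde x$ otherwise. Its squared error, divided by $\sigma^2$, is at most
\[
\min(\widehat D,D+L)^2+D^2\,\mathbb{I}_{\{D+\widehat D>L\}}.
\]
For fixed $L$, the first term is uniformly integrable, because $D$ is bounded in $L^p$ with $p>2$. The upper limit of its mean is thus at most $\E|P^{1/2}Z|^2=\int\tr P\,d\nu$. By H\"older's inequality and tightness, the mean of the second term tends to $0$ as $L\to\infty$, uniformly in $\sigma$. The limit is finite because $\sigma^{-2}\mathcal{E}_\infty(\sigma)\le\E D^2$. \qed

\subsection{Proof of Theorem~\ref{th:criterion}}

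Statement i) implies ii) by \eqref{eq:mmselower}.

Assume ii). By \eqref{eq:lower}, $\sum_{s=1}^ta_{t-s,2}(f^sx)\le c$ for all $t$ and $x$. In particular, $a_{k,2}(fx)\le c$ for all $k$ and $x$. By \eqref{eq:sub},
\[
t\,a_{t-1,2}(fx)\le\sum_{s=1}^ta_{s-1,2}(fx)\,a_{t-s,2}(f^sx)\le c^2 .
\]
Since $a_{t,2}(x)\le\|Df(x)\|^2a_{t-1,2}(fx)$, we obtain $\overline a_{t,2}\to0$. This is iii).

Assume iii). Lemma~\ref{lem:mhe} with $p=2$ gives the stated estimator, and taking $\widehat x_0=x_0$ gives i). As $\|Df^n\|$ is bounded, we also have $\overline a_{n,p}<1$ for some $p>2$. Start the estimator for this $p$ far enough in the past. In steady state it has $p$th moment error $O(\sigma^p)$, so \eqref{eq:exact} follows from Theorem~\ref{th:weak} iii). \qed

\subsection{Proof of Theorem~\ref{th:critical}}

If $I_n$ is reconstructing, then $Df^n(x)$ vanishes on $U_n(x)$, by \eqref{eq:reconlin}. Together with \eqref{eq:sub}, this gives
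\[
q^ne^{np\chi}\le\overline a_{n,p}\le\beta_n\sup_x\|Df^n(x)\|^p .
\]
By Lemma~\ref{lem:patterns}, $\overline a_{n,p}<1$ for some $n$ if and only if $qe^{p\chi}<1$. For $p=2$, Theorem~\ref{th:criterion} gives the first claim.

Suppose now that $qe^{2\chi}\ge1$, so that $\chi>0$ and $\kappa\le2$. For $0<p<\kappa$ we have $qe^{p\chi}<1$. Lemma~\ref{lem:mhe} and the bound $d^2\le cd^p$ on $\X$ give $\mathcal{E}(\sigma)\le c\sigma^p$.

For the lower bound we follow a burst of losses almost until the error becomes macroscopic. Fix $\varepsilon>0$, so that $\|Df^k\|\le ce^{(\chi+\varepsilon)k}$ on $\X$. Put
\[
\ell=\log(1/\sigma),\qquad n=\lfloor\ell/(\chi+3\varepsilon)\rfloor,
\]
and start from a point $x$ with $\|Df^n(x)\|\ge e^{\chi n}$. With probability $1-o(1)$, $|w_k|\le\ell$ for all $k<n$. Work on this event. As long as $z_k=x_k-f^kx$ stays small, $\Pi$ is inactive and
\[
z_k=\sum_{j<k}Df^{k-1-j}(f^{j+1}x)\,(\sigma w_j+\rho_j),\qquad|\rho_j|\le c|z_j|^2 .
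\]
Put $M_k=c_2\sigma\ell e^{(\chi+\varepsilon)k}$, with $c_2$ so large that the terms $\sigma w_j$ contribute at most $M_k/2$. Note that $M_n\to0$. If $|z_j|\le M_j$ for $j<k$, the terms $\rho_j$ contribute at most $cM_k^2\le M_k/2$. By induction, $|z_k|\le M_k$ for all $k\le n$.

So $z_n$ differs from its linear part by at most $cM_n^2$, which is $o(\sigma e^{\chi n})$ because $\ell^2\sigma e^{(\chi+2\varepsilon)n}\to0$. The linear part is Gaussian. Its term $\sigma Df^{n-1}(fx)w_0$ alone gives it standard deviation at least $c\sigma e^{\chi n}$ in some direction. Hence $\E\,d(x_n,a)^2\ge c\sigma^2e^{2\chi n}$ for every fixed point $a$ of the space.

With probability $q^n$ nothing arrives before time $n$, and then the prediction is such a fixed $a$. Therefore
\[
\mathcal{E}(\sigma)\ge c\,q^n\sigma^2e^{2\chi n}\ge c\,\sigma^{(\log(1/q)+6\varepsilon)/(\chi+3\varepsilon)}.
\]
Let $\varepsilon\to0$. \qed

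\subsection{Proof of Theorem~\ref{th:steady}}

i) The laws of $P_t(x)$ increase stochastically to $\nu$. By Lemma~\ref{lem:invisible} and the invariance of $\mu$,
\[
\int\|P\|^{p/2}d\nu\ge\lambda_Q^{p/2}q^n\int\|Df^n\|^pd\mu\qquad\text{for every }n.
\]
The right side is unbounded if $qe^{\Lambda_\mu(p)}>1$. The claim about $\mathcal{E}_\infty$ follows from Theorem~\ref{th:weak} iii).

Suppose that $qe^{\Lambda_\mu(p)}<1$. Choose $\lambda>\max\{\Lambda_\mu(p),0\}$ with $qe^\lambda<1$, so that $\int\|Df^k\|^pd\mu\le ce^{\lambda k}$. By Lemma~\ref{lem:patterns}, fix $n$ with $\beta_ne^{\lambda n}<1$. Extend the arrivals to negative times, and look back from the present in blocks of length $n$. Let $J\ge1$ be the index of the first block whose pattern is reconstructing. Since $\mathbb{P}(J=j)\le\beta_n^{j-1}$,
\begin{equation}
\label{eq:J}
\E\big[J^re^{\lambda nJ}\big]<\infty\qquad\text{for every }r.
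\end{equation}
Apply Lemma~\ref{lem:forget} a) to that block, or use $P_0=0$ if the block starts before time $0$. Discarding all later observations gives
\[
\|P_t(x)\|\le c\sum_{k\le\min(t,Jn)}\|Df^k(f^{t-k}x)\|^2 .
\]
Since $J$ is independent of $x\sim\mu$, we get
\[
\E\|P_t(x)\|^{p/2}\le c\,\E\big[(Jn+1)^{1+p/2}e^{\lambda nJ}\big].
\]
This is finite and independent of $t$. Fatou's lemma completes part i).

ii) We use the following proposition, proved in the Appendix.

\begin{proposition}
\label{prop:density}
Under the hypotheses of part ii), $\pi_\sigma$ and its image under $f$ have densities between $1/c$ and $c$, uniformly in $\sigma$.
\end{proposition}

The same bounds hold for $\mu$, so $\Lambda_\mu=\Lambda_m$. For $p\ge2$ we have $\Lambda_m(p)\le\Lambda_m(2)+c(p-2)$. We can therefore fix $p>2$ with $qe^{\Lambda_m(p)}<1$, and then $\lambda,n,J$ as above. By Theorem~\ref{th:weak} iii), it suffices to find a predictor of $x_0$ with $p$th moment error $O(\sigma^p)$. It may be randomized, as independent randomization cannot lower $\mathcal{E}_\infty$.

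Integrate along segments, and use Jensen's inequality and the translation invariance of $m$. This gives
\begin{equation}
\label{eq:poincare}
\int d\big(f^k(a),f^k(a+z)\big)^p\,m(da)\le|z|^p\int\|Df^k\|^pdm\le c|z|^pe^{\lambda k},\qquad z\in\mathbb{R}^N.
\end{equation}

Condition on the arrivals, with $J=j$, and put $s=-jn$. Let $\xi$ be a least squares fit of $x_s$ to the samples received in $[s,s+n)$, and put $a=f^nx_s$. By \eqref{eq:drift} and \eqref{eq:recon}, $d(f^n\xi,a)\le c\sigma\omega$, where $\omega$ is the noise in this block and is independent of $x_s$. Define
\[
\widehat a=f^n\xi+\sigma u,\qquad \widetilde x=f^{(j-1)n}\widehat a,
\]
where $u$ is independent and uniform in the unit ball. Given $x_s$, we can write $\widehat a=a+z$, where $z$ has density at most $c\sigma^{-N}\mathbb{P}(c\omega+1\ge|z|/\sigma)$. The law of $a$ has a bounded density, since Proposition~\ref{prop:density} implies that the image of $m$ under $f$ is at most $cm$.

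Telescoping along the trajectory gives
\[
d(\widetilde x,x_0)\le d\big(f^{(j-1)n}\widehat a,\,f^{(j-1)n}a\big)+\sum_{k=s}^{-1}d\Big(f^{-k-1}\big(f(x_k)+\sigma w_k\big),\,f^{-k-1}\big(f(x_k)\big)\Big).
\]
Here $f(x_k)$ has a bounded density and is independent of $w_k$. By \eqref{eq:poincare}, each of the $jn+1$ terms has $p$th moment at most $c\sigma^pe^{\lambda jn}$. Hence
\[
\E\,d(\widetilde x,x_0)^p\le c\sigma^p\,\E\big[(Jn+1)^pe^{\lambda nJ}\big],
\]
which is $O(\sigma^p)$ by \eqref{eq:J}. \qed

\section{A scalar example and two-dimensional systems}
\label{sec:examples}

\subsection{Scalar Example}
\label{sec:scalar}

Identify $\mathbb{T}^1$ with the unit circle, and take
\[
f(z)=z\,\frac{2z-1}{2-z},\qquad h(z)=(\operatorname{Re}z,\operatorname{Im}z).
\]
The system is acyclic with $K=1$. The map is a Blaschke product with $f(0)=0$, so it preserves $m$. It stretches the circle by the factor $W(z)=1+3/|2z-1|^2$. The maximum $W=4$ is attained at the fixed point $z=1$, so $e^{2\chi}=16$.

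To compute $\Lambda_m(2)$, define $\mathcal{M}g(w)=\sum_{f(z)=w}W(z)g(z)$. A change of variables gives $\int|Df^n|^2dm=\int\mathcal{M}^n1\,dm$. The Fourier coefficients of $W^2$ are $\delta_{k0}+2^{-|k|}(|k|+\frac{11}3)$. Thus, for $\phi$ holomorphic near the closed disc,
\[
\int W^2\phi\,dm=\phi(0)+\tfrac{11}3\phi(\tfrac12)+\tfrac12\phi'(\tfrac12).
\]
Take $g(z)=7+\frac12(z+z^{-1})$. Then
\[
\int\mathcal{M}g(w)\,w^k\,dm=\int W(z)^2g(z)\,(f(z))^k\,dm,
\]
which equals $35$ for $k=0$, $5/2$ for $k=1$, and $0$ for $k\ge2$. So $\mathcal{M}g=5g$. As $6\le g\le8$, we obtain $e^{\Lambda_m(2)}=5$.

The filter is therefore b.i.m.\ exactly when $\g>15/16$. Its steady state error is $O(\sigma^2)$ for $\g>4/5$, and is not for $\g<4/5$. The Lyapunov exponent of $m$ is $\log(1+\sqrt3/2)$. Putting it in the linear formula would predict the threshold $0.713$, which is too optimistic.

\subsection{Two-Dimensional Systems}

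The cat map $(x_1,x_2)\mapsto(2x_1+x_2,x_1+x_2)$ satisfies the hypotheses of Proposition~\ref{prop:generic}. For a generic scalar sensor, both thresholds equal $1-4/(3+\sqrt5)^2\approx0.854$.

For any $C^\infty$ area-preserving diffeomorphism of $\mathbb{T}^2$, Kozlovski's formula~\cite{Kozlovski} gives $\Lambda_m(1)=h_{\mathrm{top}}$. Hence $\Lambda_m(2)\ge2h_{\mathrm{top}}$, and the steady state threshold in Theorem~\ref{th:steady} is at least $1-e^{-2h_{\mathrm{top}}}$, whatever the Lyapunov exponent of $m$.

Acyclicity cannot be dropped from Theorem~\ref{th:critical}. Take $f(x_1,x_2)=(2x_2,x_1)$ on $\mathbb{T}^2$ and $h(x)=(\cos2\pi x_1,\sin2\pi x_1)$, a version of the linear example in~\cite{MoSinopoli,ParkSahai}. The system is observable with $K=2$. A direction is missed exactly when all even or all odd packets are lost, so $\overline a_{n,2}=2^n(2q^{n/2}-q^n)$ for even $n$. By Theorem~\ref{th:criterion}, the critical probability is $3/4$, whereas $1-e^{-2\chi}=1/2$.

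\section{Conclusions and future work}
\label{sec:conclusion}

The paper shows that the RRE describes the optimal nonlinear filter under packet losses, in the small-noise limit, at every positive arrival probability. It gives a necessary and sufficient condition for boundedness in mean for every observable smooth system on a compact set. For acyclic systems, the critical probability is $1-e^{-2\chi}$, and the moments of the limiting law are determined by $\Lambda_\mu$.

Three questions remain. For a general dissipative attractor, we have located the threshold at which $\nu$ acquires a finite mean, but we have proved \eqref{eq:exact} only for $\g>1-e^{-2\chi}$. The boundary case $qe^{\Lambda_\mu(p)}=1$ of Theorem~\ref{th:steady} is not decided. Finally, our estimators use global minimization over blocks whose length comes from compactness and from Szemer\'edi's theorem. They establish what is achievable, and we make no claim that they are efficient.

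\appendices
\section{Proofs of Propositions~\ref{prop:generic} and~\ref{prop:density}}

\begin{proof}[Proposition~\ref{prop:generic}]
Fix $\ell\ge1$. A periodic point of $f^\ell$ is periodic for $f$, and the derivative of its return map is a power of the derivative of the return map of $f$. Since no eigenvalue ratio is a root of unity, this power has distinct eigenvalues. So Result~\ref{res:takens} applies to $F=f^\ell$.

A $C^1$ map that is injective on a compact set, with injective derivative there, has a Lipschitz inverse on its image. Hence $\{0,\ell,\dots,2N\ell\}$ is reconstructing for an open and dense set of sensors. Intersect these sets over $\ell$.
\end{proof}

\begin{proof}[Proposition~\ref{prop:density}]
If $f$ preserves $m$, then $\pi_\sigma=m$. Suppose that $\|Df^{-1}\|\le\theta<1$, and let $D$ be the Lipschitz constant of $\log|\det Df|$. If a density $\varrho$ has $L$-Lipschitz logarithm, its image under $f$ is
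\[
y\mapsto\sum_{f(x)=y}\frac{\varrho(x)}{|\det Df(x)|}.
\]
The logarithm of this density is $\theta(L+D)$-Lipschitz, because the inverse branches contract by $\theta$. Convolution with the noise does not increase this constant. Take $L=\theta D/(1-\theta)$ and $x_0\sim m$. Then all the laws of $x_t$ and $f(x_t)$ have densities between $e^{-L\sqrt N}$ and $e^{L\sqrt N}$. These bounds pass to the limit $t\to\infty$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Sinopoli} B. Sinopoli, L. Schenato, M. Franceschetti, K. Poolla, M. I. Jordan, and S. S. Sastry, ``Kalman filtering with intermittent observations,'' \emph{IEEE Trans. Automat. Control}, vol. 49, 2004.
\bibitem{KSM} S. Kar, B. Sinopoli, and J. M. F. Moura, ``Kalman filtering with intermittent observations: Weak convergence to a stationary distribution,'' arXiv:0903.2890.
\bibitem{Bougerol} P. Bougerol, ``Kalman filtering with random coefficients and contractions,'' \emph{SIAM J. Control Optim.}, vol. 31, 1993.
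\bibitem{MoSinopoli} Y. Mo and B. Sinopoli, ``Towards finding the critical value for Kalman filtering with intermittent observations,'' arXiv:1005.2442.
\bibitem{ParkSahai} S. Y. Park and A. Sahai, ``Intermittent Kalman filtering: Eigenvalue cycles and nonuniform sampling,'' arXiv:1308.6107.
\bibitem{Marelli} D. Marelli, T. Sui, E. Rohr, and M. Fu, ``Stability of Kalman filtering with a random measurement equation: Application to sensor scheduling with intermittent observations,'' arXiv:1806.08098.
\bibitem{Kluge} S. Kluge, K. Reif, and M. Brokate, ``Stochastic stability of the extended Kalman filter with intermittent observations,'' \emph{IEEE Trans. Automat. Control}, vol. 55, 2010.
\bibitem{LiXia} L. Li and Y. Xia, ``Stochastic stability of the unscented Kalman filter with intermittent observations,'' \emph{Automatica}, vol. 48, 2012.
\bibitem{DV} A. Diwadkar and U. Vaidya, ``Limitations for nonlinear observation over erasure channel,'' \emph{IEEE Trans. Automat. Control}, vol. 58, 2013.
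\bibitem{Picard} J. Picard, ``Efficiency of the extended Kalman filter for nonlinear systems with small noise,'' \emph{SIAM J. Appl. Math.}, vol. 51, 1991.
\bibitem{SAS} D. Sanz-Alonso and A. M. Stuart, ``Long-time asymptotics of the filtering distribution for partially observed chaotic dynamical systems,'' \emph{SIAM/ASA J. Uncertain. Quantif.}, vol. 3, 2015.
\bibitem{Paulin} D. Paulin, A. Jasra, D. Crisan, and A. Beskos, ``Optimization based methods for partially observed chaotic systems,'' \emph{Found. Comput. Math.}, vol. 19, 2019.
\bibitem{Alessandri} A. Alessandri, M. Baglietto, and G. Battistelli, ``Moving-horizon state estimation for nonlinear discrete-time systems: New stability results and approximation schemes,'' \emph{Automatica}, vol. 44, 2008.
\bibitem{BGT} J. P. Bell, D. Ghioca, and T. J. Tucker, ``The dynamical Mordell--Lang problem for Noetherian spaces,'' \emph{Funct. Approx. Comment. Math.}, vol. 53, 2015.
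\bibitem{Fujisaka} H. Fujisaka, ``Statistical dynamics generated by fluctuations of local Lyapunov exponents,'' \emph{Prog. Theor. Phys.}, vol. 70, 1983.
\bibitem{MP} A. Matveev and A. Pogromsky, ``Observation of nonlinear systems via finite capacity channels: Constructive data rate limits,'' \emph{Automatica}, vol. 70, 2016.
\bibitem{Takens} F. Takens, ``Detecting strange attractors in turbulence,'' in \emph{Lecture Notes in Mathematics}, vol. 898, Springer, 1981.
\bibitem{SYC} T. Sauer, J. A. Yorke, and M. Casdagli, ``Embedology,'' \emph{J. Stat. Phys.}, vol. 65, 1991.
\bibitem{Stark} J. Stark, ``Delay embeddings for forced systems. I. Deterministic forcing,'' \emph{J. Nonlinear Sci.}, vol. 9, 1999.
\bibitem{Szemeredi} E. Szemer\'edi, ``On sets of integers containing no $k$ elements in arithmetic progression,'' \emph{Acta Arith.}, vol. 27, 1975.
\bibitem{Anderson} T. W. Anderson, ``The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities,'' \emph{Proc. Amer. Math. Soc.}, vol. 6, 1955.
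\bibitem{Schreiber} S. J. Schreiber, ``On growth rates of subadditive functions for semiflows,'' \emph{J. Differential Equations}, vol. 148, 1998.
\bibitem{Kozlovski} O. S. Kozlovski, ``An integral formula for topological entropy of $C^\infty$ maps,'' \emph{Ergodic Theory Dynam. Systems}, vol. 18, 1998.
\end{thebibliography}

\end{document}
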